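\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Exponentially accurate phase reduction in coupled oscillator networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurate high-order phase reduction is for analytic perturbations of a normally hyperbolic (quasi-)periodic torus. The torus need not be reducible, and its frequencies are arbitrary. For any $0<\gamma\le1$, all combination angles with frequency at least $\gamma$ can be removed from the phase equations at every order. The $j$-th term of the resulting expansion is bounded by $(Cj/\gamma)^j$, and a suitable truncation describes the true torus and its dynamics up to an error $\exp(-c\gamma/\eps)$. The constants are independent of the number of oscillators. We prove that the growth $j^j$ occurs for typical couplings in every choice of phases, and that the resulting rate of approximation by a resonant normal form is optimal. As an application, we reduce star networks of Stuart-Landau oscillators with error $\exp(-c/\eps^2)$.
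\end{abstract}

\section{Introduction}

Networks of oscillators serve as models of neural tissue, chemical reactions and electrical grids, and a basic question about them is whether they synchronise. If the interaction is weak, such a model takes the form
\begin{equation}\label{network}
\dot x_j=F_j(x_j)+\eps\,G_j(x_1,\dots,x_m),\qquad x_j\in\R^{M_j},\quad j=1,\dots,m,
\end{equation}
where $F_j$ has a hyperbolic periodic orbit of frequency $\omega_j$. The product $\T_0$ of these orbits is a normally hyperbolic torus. It persists as an invariant torus $\T_\eps$ for small $\eps$ \cite{Fen,HPS}, and \emph{phase reduction} is the computation of the flow on $\T_\eps$.

Von der Gracht, Nijholt and Rink \cite{GNR} showed how to do this to any order. They expand an embedding $e=e_0+\eps e_1+\dots$ of the torus together with a reduced vector field $\bff=\omega+\eps\bff_1+\dots$. Their main result \cite[Theorem 4.1]{GNR} says that the equations for $(e_j,\bff_j)$ are solvable when $\T_0$ is reducible, and that the nonresonant Fourier modes of $\bff_j$ can be removed up to any finite Fourier order. The method has been extended to delay equations \cite{BRW} and used to study nonpairwise interactions \cite{MNB}. Finite-time error estimates for first and second order normal forms of phase equations appear in \cite{DR}. These works concern a fixed order of the expansion. To our knowledge, it has remained open whether the expansion converges, what accuracy it can reach, and whether that accuracy survives as the network grows.

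This paper answers these questions. Our main result, Theorem \ref{main}, does not assume reducibility. For analytic systems and any $0<\gamma\le1$, it provides an expansion in which $\bff_j$ contains no mode $e^{i\langle k,\phi\rangle}$ with $|\langle k,\omega\rangle|\ge\gamma$, and in which
$$\|e_j\|+\gamma^{-1}\|\bff_j\|\le (Cj/\gamma)^j.$$
After truncation at an order proportional to $\gamma/|\eps|$, it differs from an exact phase reduction by at most $C\exp(-c\gamma/|\eps|)$. No arithmetic condition is placed on $\omega$, and $c$ and $C$ do not depend on $m$. If the phases first interact at order $\eps^q$, the error improves to $C\exp(-c\gamma/|\eps|^q)$. We also prove two converse results. For any $m\ge2$ analytic oscillators and typical couplings, the growth $j^j$ occurs in every choice of phases, so the expansion diverges (Theorem \ref{diverge}). Moreover, for every $\omega\ne0$, our bound on the distance to a fully resonant normal form is sharp up to the constant in the exponent (Theorem \ref{optimal}).

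Results of this type are known for neighbouring problems. Exponentially accurate averaging goes back to Neishtadt \cite{Nei} for one frequency and to Sim\'o \cite{Sim} for Diophantine frequencies; see also \cite{RS}. Sharp estimates for arbitrary frequencies in Hamiltonian systems are given in \cite{Bou}, and size-independent estimates for quantum lattices in \cite{ADHH}. In fixed dimension, the rates in Corollary \ref{normalform} are the ones familiar from averaging. However, the analytic averaging theorems do not apply to the flow on $\T_\eps$, because $\T_\eps$ is in general only finitely smooth. Factorial (Gevrey) bounds are known for slow manifolds \cite{CRSS,DK} and for Diophantine tori of weakly dissipative maps \cite{BL}. Our unperturbed flow is not at rest, and the perturbed flow need not be quasi-periodic.

Three ideas enter the proof. First, we damp the directions tangent to $\T_0$, so that the variational equation becomes hyperbolic on the whole space. Its Green's function then replaces the Floquet matrix of \cite{GNR}. Using hyperbolicity in place of reducibility is standard \cite{Cop,HL}. Second, we do not divide by small divisors, but integrate along the unperturbed flow against a fixed kernel. Such filters are used in quasi-adiabatic continuation \cite{HW}, and their norm does not depend on the dimension. Third, we iterate $N$ times on a disc of complex $\eps$ whose radius shrinks with $N$, and apply Cauchy's estimates. Shrinking discs are also used in \cite{BL}. Our passage from one divergent example to almost all couplings follows an idea of Ilyashenko and P\'erez-Marco, see \cite{PM}.

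Section \ref{sec:scheme} recalls the iterative equations and introduces the filter, and section \ref{sec:hyp} contains the linear theory. The main theorem is stated and proved in section \ref{sec:solve}. In section \ref{sec:osc} we treat uniformity and optimality for oscillator systems, and in section \ref{sec:app} we apply the theorem to remote synchronisation.

\section{An iterative scheme}\label{sec:scheme}

Write $\TT=(\R/2\pi\Z)^m$. We consider a smooth family of vector fields $\bF(x,\eps)=\bF_0(x)+\eps\bF_1(x)+\dots$ on an open subset of $\R^M$. We assume that an embedding $e_0:\TT\to\R^M$ with image $\T_0$ satisfies
$$\partial_\omega e_0:=e_0'\cdot\omega=\bF_0\circ e_0$$
for some $\omega\in\R^m$. A phase reduction is a solution of the \emph{conjugacy equation}
\begin{equation}\label{conj}
\mathfrak C(e,\bff):=e'\cdot\bff-\bF(e,\eps)=0 .
\end{equation}
We call $(e,\bff)$ an \emph{exact solution} if both maps are Lipschitz and $e$ sends integral curves of $\bff$ to integral curves of $\bF$. In that case \eqref{conj} holds at every point, with $e'\cdot\bff$ read as a directional derivative.

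Put $A=\bF_0'\circ e_0$. As in \cite{GNR}, substituting power series in \eqref{conj} gives the \emph{iterative equations}
\begin{equation}\label{iter}
\mathfrak c(e_j,\bff_j):=(\partial_\omega-A)e_j+e_0'\cdot\bff_j=\bG_j,\qquad j\ge1,
\end{equation}
where $\bG_j$ is determined by the terms of lower order. We denote the truncations of a solution after order $N$ by $e^{\le N}$ and $\bff^{\le N}$. Differentiating $\partial_\omega e_0=\bF_0\circ e_0$ gives $\partial_\omega e_0'=Ae_0'$, and hence
\begin{equation}\label{kernel}
\mathfrak c(e_0'\cdot g,-\partial_\omega g)=0\quad\text{for every smooth } g:\TT\to\R^m .
\end{equation}

We give $\C^m$ the maximum norm and $\C^M$ any norm invariant under conjugation. For integer vectors, $|k|=\sum|k_i|$. We write $\|u\|_\rho$ for the supremum of $|u|$ on the strip $|\mathrm{Im}\,\phi|<\rho$, and $\|u\|_0$ for the supremum on $\TT$. The norm $\|u\|_\Lip$ is $\|u\|_0$ plus the Lipschitz constant of $u$. Restriction to complex lines shows that Cauchy's estimate $\|u'\|_{\rho-d}\le\|u\|_\rho/d$ holds in operator norm, in every dimension.

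\begin{defi}
A vector field on $\TT$ is in \emph{$\gamma$-normal form} if its $k$-th Fourier coefficient vanishes whenever $|\langle k,\omega\rangle|\ge\gamma$. It is in \emph{normal form} if this coefficient vanishes whenever $\langle k,\omega\rangle\neq0$.
\end{defi}

\noindent For small $\gamma$, a field in $\gamma$-normal form is in normal form to any prescribed Fourier order in the sense of \cite{GNR}. The following lemma produces such fields.

\begin{lem}\label{filter}
For every $\gamma>0$ there are real linear operators $P$ and $S$, preserving smoothness and analyticity, such that $\partial_\omega SU+PU=U$ and $PU$ is in $\gamma$-normal form. They commute with translations, and for an absolute constant $C$ and all $\rho\ge0$,
$$\|PU\|_\rho+\gamma\|SU\|_\rho\le C\|U\|_\rho .$$
\end{lem}
\begin{proof}
Fix a smooth even real function $\chi$ that equals $1$ near $0$ and vanishes for $|x|\ge1$. Both $\chi(x)$ and $(1-\chi(x))/(ix)$ lie in $L^2(\R)$ together with their derivatives. By Plancherel's theorem and the Cauchy-Schwarz inequality, they equal $\int\kappa_0(t)e^{ixt}dt$ and $\int\kappa_1(t)e^{ixt}dt$ for certain real $\kappa_0,\kappa_1\in L^1(\R)$. Define
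$$PU(\phi)=\int_\R\kappa_0(t)\,U(\phi+\omega t/\gamma)\,dt,\qquad SU(\phi)=\frac1\gamma\int_\R\kappa_1(t)\,U(\phi+\omega t/\gamma)\,dt .$$
Real translations preserve every strip, which gives the estimate. The operators $P$ and $\partial_\omega S$ multiply the $k$-th Fourier coefficient by $\chi(\langle k,\omega\rangle/\gamma)$ and $1-\chi(\langle k,\omega\rangle/\gamma)$ respectively.
\end{proof}

\section{Normal hyperbolicity and the damped variational equation}\label{sec:hyp}

From now on $\T_0$ is \emph{normally hyperbolic}. This means that there is a continuous splitting $\R^M=\mathrm{im}\,e_0'(\phi)\oplus E^s(\phi)\oplus E^u(\phi)$, invariant under the variational equation $\dot w=A(\theta+\omega t)w$, such that solutions decay uniformly exponentially in forward time on $E^s$ and in backward time on $E^u$. The bundles $E^s$ and $E^u$ need not be trivial.

Fix a smooth family $\Lambda(\phi)$ of left inverses of $e_0'(\phi)$, for instance the Moore-Penrose inverse. We call $\Lambda w$ the tangential component of $w$. Define
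$$B=A-e_0'\Lambda,\qquad D_\theta=\frac d{dt}-B(\theta+\omega t).$$
Let $C_b$ be the space of bounded continuous functions $\R\to\C^M$, and let $C^1_b$ consist of those whose derivative also lies in $C_b$.

\begin{lem}\label{green}
For $\theta\in\R^m$, the operator $D_\theta:C_b^1\to C_b$ is invertible, and its inverse is bounded uniformly in $\theta$.
\end{lem}
\begin{proof}
Let $\pi,\pi^s,\pi^u$ be the projections of the splitting along the orbit $\theta+\omega t$, and let $\Phi(t,\tau)$ be the propagator of the variational equation. Write $w=e_0'a+n$ with $n\in E^s\oplus E^u$. By invariance of the splitting and $\partial_\omega e_0'=Ae_0'$, the equation $D_\theta w=G$ is equivalent to
$$\dot n-An=(1-\pi)G,\qquad \dot a+a=\Lambda(\pi G-n).$$
These equations have the unique bounded solutions
\begin{align*}
n(t)&=\int_{-\infty}^t\Phi(t,\tau)(\pi^sG)(\tau)\,d\tau-\int_t^\infty\Phi(t,\tau)(\pi^uG)(\tau)\,d\tau,\\
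a(t)&=\int_{-\infty}^te^{\tau-t}\big(\Lambda(\pi G-n)\big)(\tau)\,d\tau .
\end{align*}
The uniform bound follows from the exponential estimates.
\end{proof}

\noindent For a smooth function $G$ on $\TT$, put
\begin{equation}\label{Rdef}
\mathcal RG(\theta)=\big(D_\theta^{-1}G(\theta+\omega\,\cdot)\big)(0).
\end{equation}
Both $D_\theta$ and $G(\theta+\omega\,\cdot)\in C_b$ depend smoothly on $\theta$, so $\mathcal RG$ is smooth. By uniqueness, the value of $D_\theta^{-1}G(\theta+\omega\,\cdot)$ at time $t$ is $\mathcal RG(\theta+\omega t)$. Therefore
$$(\partial_\omega-B)\mathcal RG=G .$$

The next definition lists the only quantities on which our estimates depend.

\begin{defi}\label{bounds}
Let $0<\sigma\le1\le C_0$. The system has \emph{bounds $(\sigma,C_0)$} if:
\begin{itemize}
\item[{\it a)}] $e_0$ and $\Lambda$ are holomorphic for $|\mathrm{Im}\,\phi|<\sigma$, and $\|e_0'\|_\sigma,\|\Lambda\|_\sigma\le C_0$;
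\item[{\it b)}] $\bF$ is holomorphic and bounded by $C_0$ for $|\eps|<\sigma$ and $x$ within distance $\sigma$ of the image of this strip under $e_0$;
\item[{\it c)}] $\sup|w|\le C_0\sup|D_\theta w|$ for real $\theta$ and $w\in C_b^1$, and $\mathrm{dist}(\phi,\hat\phi)\le C_0|e_0(\phi)-e_0(\hat\phi)|$ on $\TT$.
\end{itemize}
Its phase interaction has \emph{order at least $q$} if the first $q-1$ iterative equations have a real analytic solution with $\bff_j=0$ and $\|e_j\|_\sigma\le C_0$. We then write $e_*=e_0+\dots+\eps^{q-1}e_{q-1}$.
\end{defi}

\noindent By compactness and Lemma \ref{green}, every system with real analytic $\bF$, $e_0$ and $\Lambda$ has bounds. The last condition is empty for $q=1$. Note also that $|\omega|=|\Lambda\,\bF_0\circ e_0|\le C_0^2$. In this section and the next, $c$ and $C$ denote positive constants that depend only on $\sigma,C_0,q$, unless stated otherwise. Their values may change from line to line.

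Since $\|B'\|_{\sigma/2}\le C$, we can fix $0<s\le\sigma/10$, depending only on the bounds, such that $|B(\phi)-B(\mathrm{Re}\,\phi)|\le1/(2C_0)$ for $|\mathrm{Im}\,\phi|<4s$. A Neumann series shows that, on this strip, $D_\theta^{-1}$ exists, is holomorphic in $\theta$, and has norm at most $2C_0$ on $C_b$. Thus $\mathcal R$ preserves analyticity, and
\begin{equation}\label{Rbound}
\|\mathcal RG\|_\rho\le2C_0\|G\|_\rho\quad\text{for }\rho\le4s .
\end{equation}

To reach the true torus, we need Lemma \ref{green} along curves that are not orbits of $\omega$. This is a form of the roughness of exponential dichotomies \cite{Cop}. We give a proof in order to control the constants. Put $\mu=1/(4C_0)$ and $|w|_\mu=\sup_te^{-\mu|t|}|w(t)|$.

\begin{lem}\label{rough}
Let $\phi:\R\to\R^m$ be a $C^1$ curve with $\sup|\dot\phi-\omega|\le c$. Then $D_{[\phi]}:=\frac d{dt}-B(\phi(t))$ is a bijection $C^1_b\to C_b$. Its inverse has norm at most $C$ with respect to both the supremum norm and $|\cdot|_\mu$.
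\end{lem}
\begin{proof}
Let $w\in C_b^1$ and $t_0\in\R$. Choose $\theta=\phi(t_0)-\omega t_0$ and $\kappa(t)=1/\cosh(2\mu(t-t_0))$. We have $D_\theta(\kappa w)=\kappa D_\theta w+\dot\kappa w$ and $|\dot\kappa|\le2\mu\kappa$, so Definition \ref{bounds}{\it c)} gives $\sup|\kappa w|\le2C_0\sup|\kappa D_\theta w|$. Moreover $|B(\phi(t))-B(\theta+\omega t)|\le Cc|t-t_0|$. Hence
$$|w(t_0)|\le2C_0\sup_t\kappa(t)\Big(|D_{[\phi]}w(t)|+Cc\,|t-t_0|\,|w(t)|\Big).$$
The function $\kappa(t)(1+|t-t_0|)e^{\mu|t-t_0|}$ is bounded by $C$. In either of the two norms we therefore find $\|w\|\le C\|D_{[\phi]}w\|+Cc\|w\|$. For small $c$, this proves the estimates and injectivity.

Given $G\in C_b$, put $Y(\theta,t)=(D_\theta^{-1}G)(t)$ and $w(t)=Y(\phi(t)-\omega t,t)$. Then $w\in C^1_b$ and
$$D_{[\phi]}w=G+\partial_\theta Y\cdot(\dot\phi-\omega).$$
By Cauchy's estimate in $\theta$, the last term is at most $Cc\sup|G|\le\frac12\sup|G|$. A Neumann series gives surjectivity.
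\end{proof}

\section{Solving the iterative equations}\label{sec:solve}

We can now state the main result.

\begin{thr}\label{main}
Let $\T_0$ be a smooth normally hyperbolic (quasi-)periodic torus for $\bF_0$, reducible or not.
\begin{itemize}
\item[{\it i)}] Every iterative equation has smooth solutions. The tangential component $\Lambda e_j$ can be prescribed freely and then determines $(e_j,\bff_j)$. For any $\gamma>0$, it can be chosen so that $\bff_j$ is in $\gamma$-normal form.
\end{itemize}
Suppose further that the system has bounds $(\sigma,C_0)$ and phase interaction of order at least $q$. There are $s,c,C>0$, depending only on $\sigma,C_0,q$, such that for every $0<\gamma\le1$ the pair $(e_*,\omega)$ extends to a real analytic solution of all iterative equations with the following properties.
\begin{itemize}
\item[{\it ii)}] Every $\bff_j$ is in $\gamma$-normal form, and
$$\|e_j\|_s+\gamma^{-1}\|\bff_j\|_s\le(Cj/\gamma)^{j/q}\quad\text{for all }j\ge q .$$
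\item[{\it iii)}] For real $\eps$ with $0<|\eps|^q\le c\gamma$, let $N$ be given by \eqref{Nchoice}. Then $\|\bff^{\le N}-\omega\|_s\le C|\eps|^q$, and \eqref{conj} has an exact solution $(e,\bff)$, with $e$ an embedding, such that
$$\gamma\,\|e-e^{\le N}\|_\Lip+\|\bff-\bff^{\le N}\|_\Lip\le C|\eps|^q\exp\big(-c\gamma/|\eps|^q\big).$$
\end{itemize}
\end{thr}

\begin{proof}[Proof of i)]
Put $W=\mathcal R\bG_j$. Then $\mathfrak c(W,\Lambda W)=(\partial_\omega-B)W=\bG_j$. By \eqref{kernel}, the pair
$$e_j=W+e_0'\cdot g,\qquad \bff_j=\Lambda W-\partial_\omega g$$
solves \eqref{iter} for every smooth $g$. Its tangential component $\Lambda W+g$ is arbitrary, and the choice $g=S\Lambda W$ gives $\bff_j=P\Lambda W$.

For uniqueness, suppose that $\mathfrak c(w,p)=0$ and $\Lambda w=0$. Along each orbit, $(1-\pi)w$ is a bounded solution of the variational equation in $E^s\oplus E^u$, so it vanishes. Thus $w$ is tangent to $\T_0$, and $\Lambda w=0$ forces $w=0$. It follows that $p=0$.
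\end{proof}

\noindent For the remaining statements we make the ansatz
\begin{equation}\label{ansatz}
e(\phi)=e_*(\phi+g(\phi))+W(\phi),\qquad \bff=\omega+p .
\end{equation}
Placing $g$ inside the argument of $e_*$ is what allows $|\eps|^q$ to be as large as $c\gamma$. Define $Q$ by the identity
$$\bF(e_*(\phi)+w,\eps)=e_*'(\phi)\big(\omega+\Lambda(\phi)w\big)+B(\phi)w+Q(\phi,w,\eps).$$
Explicitly,
$$Q=\big[\bF(e_*,\eps)-\partial_\omega e_*\big]+\big[\bF(e_*+w,\eps)-\bF(e_*,\eps)-Aw\big]-(e_*'-e_0')\Lambda w .$$
The first bracket vanishes to order $\eps^q$. By the Schwarz lemma and Taylor's theorem,
\begin{equation}\label{Qbound}
|Q|\le C\big(|\eps|^q+|\eps||w|+|w|^2\big)\quad\text{for }|\mathrm{Im}\,\phi|<\sigma/2\text{ and }|w|,|\eps|\le c .
\end{equation}
With $\psi=\phi+g(\phi)$, substitution of \eqref{ansatz} gives
\begin{align}\label{split}
\mathfrak C(e,\bff)={}&e_*'(\psi)\big[\partial_\omega g+p+g'\cdot p-\Lambda(\psi)W\big]\nonumber\\
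&+\big[\partial_\omega W+W'\cdot p-B(\psi)W-Q(\psi,W,\eps)\big].
\end{align}
We take $g=SU$ and $p=PU$ for an unknown function $U$. Both brackets in \eqref{split} then vanish if $(W,U)$ is a fixed point of the map
\begin{equation}\label{step}
\begin{aligned}
W^+&=\mathcal R\big[(B(\psi)-B(\phi))W+Q(\psi,W,\eps)-W'\cdot p\big],\\
U^+&=\Lambda(\psi)W^+-g'\cdot p .
\end{aligned}
\end{equation}

Let $(W_n,U_n)$ be the iterates of $(0,0)$. They are all $O(\eps^q)$. The argument of $\mathcal R$ in \eqref{step} has no term of degree one in $(W,U,\eps)$ other than a multiple of $\eps$, and $U^+-\Lambda(\phi)W^+$ is at least quadratic in $(W^+,U)$. So if two pairs vanish at $\eps=0$ and agree modulo $\eps^n$, their images agree modulo $\eps^{n+1}$. The iterates therefore converge as formal series, and $(W_n,U_n)$ agrees with the limit modulo $\eps^{n+1}$.

Through \eqref{ansatz}, the limit defines a real solution $(e_j,\bff_j)$ of the iterative equations that extends $(e_*,\omega)$. Each $\bff_j$ lies in the range of $P$, and hence is in $\gamma$-normal form. This is the solution meant in Theorem \ref{main}.

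\begin{lem}\label{disc}
There is a constant $c_1>0$, depending only on $\sigma,C_0,q$, with the following property. For $N\ge1$ put $\eta=c_1\gamma/N$ and $r=\eta^{1/q}$. Let $(\tilde e,\tilde\bff)$ be obtained from $(W_N,U_N)$ through \eqref{ansatz}. Then $\tilde e$ and $\tilde\bff$ are holomorphic for $|\mathrm{Im}\,\phi|<3s$ and $|\eps|<r$, and for these $\eps$,
$$\gamma\|\tilde e-e_*\|_{3s}+\|\tilde\bff-\omega\|_{3s}\le C\eta,\qquad \|\mathfrak C(\tilde e,\tilde\bff)\|_{2s}\le C\eta\,(|\eps|/r)^{N+1}.$$
\end{lem}
\begin{proof}
Put $\rho_n=4s-ns/N$. We claim that, for suitable constants $a$ and $b$,
$$\|W_n\|_{\rho_n}\le a\eta\quad\text{and}\quad\|U_n\|_{\rho_n}\le b\eta\qquad\text{for }0\le n\le N\text{ and }|\eps|<r .$$
Assume this for some $n<N$. Lemma \ref{filter} gives $\|p\|_{\rho_n}\le Cb\eta$ and $\|g\|_{\rho_n}\le Cb\eta/\gamma\le Cbc_1$. For small $c_1$, the point $\psi$ thus stays in the strip of width $5s\le\sigma/2$, and \eqref{Qbound} applies. On the strip of width $\rho_{n+1}$, a derivative costs a factor $N/s$. Using \eqref{Rbound}, we find a constant $C_1$, independent of $a$, $b$ and $c_1$, such that
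\begin{align*}
\|W_{n+1}\|_{\rho_{n+1}}&\le C_1\eta\,\big(1+ab\,\eta/\gamma+ar+a^2\eta+ab\,\eta N\big),\\
\|U_{n+1}\|_{\rho_{n+1}}&\le C_0\|W_{n+1}\|_{\rho_{n+1}}+C_1b^2\eta\cdot\eta N/\gamma .
\end{align*}
The numbers $\eta$, $\eta/\gamma$, $\eta N$ and $\eta N/\gamma$ are at most $c_1$, and $r\le c_1^{1/q}$. The induction therefore closes if we take $a=2C_1$, $b=2C_0a$, and then $c_1$ small. The first estimate of the lemma follows.

For $n=N$, the functions $W$, $W'$, $p$, $g'\cdot p$ and $\partial_\omega g=U-p$ are bounded by $C\eta$ on the strip of width $2s$. So is $Q(\psi,W,\eps)$. By \eqref{split}, $\|\mathfrak C(\tilde e,\tilde\bff)\|_{2s}\le C\eta$. This function of $\eps$ is $O(\eps^{N+1})$, because $(\tilde e,\tilde\bff)$ agrees with a formal solution modulo $\eps^{N+1}$. The Schwarz lemma gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
For $N\ge q$, the functions $e_N$ and $\bff_N$ are the $N$-th Taylor coefficients of $\tilde e-e_*$ and $\tilde\bff-\omega$. Cauchy's estimate in $\eps$ gives
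$$\|e_N\|_s+\gamma^{-1}\|\bff_N\|_s\le C(\eta/\gamma)\,r^{-N}\le(CN/\gamma)^{N/q}.\qedhere$$
\end{proof}

\noindent It remains to correct an approximate solution to an exact one. We use the Lyapunov-Perron method.

\begin{lem}\label{correct}
There is a constant $\varrho>0$, depending only on the bounds, with the following property. Let $\eps$ be real, let $\tilde e$ and $\tilde\bff$ be real analytic, and put $\delta=\|\mathfrak C(\tilde e,\tilde\bff)\|_s$. If
$$\|\tilde e-e_0\|_s+\|\tilde\bff-\omega\|_s+|\eps|+\delta\le\varrho,$$
then \eqref{conj} has an exact solution $(e,\bff)$, with $e$ an embedding, such that $\|e-\tilde e\|_\Lip+\|\bff-\tilde\bff\|_\Lip\le C\delta$.
\end{lem}
\begin{proof}
Consider the auxiliary system
\begin{equation}\label{lift}
\dot\phi=\tilde\bff(\phi)+\Lambda(\phi)w,\qquad \dot w=B(\phi)w+\tilde Q(\phi,w),
\end{equation}
where
$$\tilde Q=-\mathfrak C(\tilde e,\tilde\bff)+\big[\bF(\tilde e+w,\eps)-\bF(\tilde e,\eps)-Aw\big]-(\tilde e'-e_0')\Lambda w .$$
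For each of its solutions, $x=\tilde e(\phi)+w$ satisfies $\dot x=\bF(x,\eps)$. Let $C_*$ be twice the constant $C$ of Lemma \ref{rough}. For real $\phi$ and $|w|\le C_*\delta$ we have
\begin{equation}\label{Qt}
|\tilde Q|\le\delta+C\varrho\delta,\qquad|\partial_w\tilde Q|\le C\varrho,\qquad|\partial_\phi\tilde Q|\le C\delta .
\end{equation}

Let $X$ be the set of continuous $w:\R\to\R^M$ with $\sup|w|\le C_*\delta$. It is complete with respect to $|\cdot|_\mu$. For $\theta\in\R^m$ and $w\in X$, let $\phi$ solve the first equation of \eqref{lift} with $\phi(0)=\theta$. Since $|\dot\phi-\omega|\le C\varrho$, Lemma \ref{rough} allows us to define
$$\Gamma_\theta w=D_{[\phi]}^{-1}\tilde Q(\phi,w).$$
By \eqref{Qt}, $\Gamma_\theta$ maps $X$ into $X$ when $\varrho$ is small.

Let $\hat\phi$ belong to a second pair $(\hat\theta,\hat w)$. The equation for $\phi$ has Lipschitz constant at most $C\varrho\le\mu/2$, so Gronwall's inequality gives
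$$|\phi-\hat\phi|_\mu\le|\theta-\hat\theta|+C|w-\hat w|_\mu .$$
Furthermore,
$$D_{[\phi]}(\Gamma_\theta w-\Gamma_{\hat\theta}\hat w)=\tilde Q(\phi,w)-\tilde Q(\hat\phi,\hat w)+\big(B(\phi)-B(\hat\phi)\big)\Gamma_{\hat\theta}\hat w .$$
Lemma \ref{rough} and \eqref{Qt} now yield, for small $\varrho$,
$$|\Gamma_\theta w-\Gamma_{\hat\theta}\hat w|_\mu\le C\varrho|w-\hat w|_\mu+C\delta|\phi-\hat\phi|_\mu\le\tfrac12|w-\hat w|_\mu+C\delta|\theta-\hat\theta| .$$
Hence $\Gamma_\theta$ has a unique fixed point $w_\theta$. The function $u(\theta)=w_\theta(0)$ is periodic and satisfies $\|u\|_\Lip\le C\delta$.

Fixed points correspond precisely to solutions of \eqref{lift} with $w\in X$, and time translates of such solutions are again of this kind. By uniqueness, $w_\theta(t)=u(\phi(t))$. It follows that $e=\tilde e+u$ and $\bff=\tilde\bff+\Lambda u$ form an exact solution. Finally, $\|e-e_0\|_\Lip\le C\varrho<1/C_0$, so $e$ is an embedding by Definition \ref{bounds}{\it c)}.
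\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Choose
\begin{equation}\label{Nchoice}
N=\big\lfloor c_1\gamma\,|2\eps|^{-q}\big\rfloor .
\end{equation}
If $|\eps|^q\le c\gamma$ with $c$ small, then $N\ge q$, $|\eps|\le r/2$ and $\eta\le2^{q+1}|\eps|^q$. By Lemma \ref{disc}, the pair $(\tilde e,\tilde\bff)$ satisfies the hypothesis of Lemma \ref{correct} with $\delta\le C\eta2^{-N}$. Its Taylor polynomial of degree $N$ is $(e^{\le N},\bff^{\le N})$, so Cauchy's estimate in $\eps$ gives
$$\gamma\|\tilde e-e^{\le N}\|_s+\|\tilde\bff-\bff^{\le N}\|_s\le C\eta2^{-N}.$$
In particular $\|\bff^{\le N}-\omega\|_s\le C\eta$. The norm $\|\cdot\|_s$ controls $\|\cdot\|_\Lip$, and $2^{-N}\le2\exp(-c\gamma/|\eps|^q)$. Combining this with Lemma \ref{correct} proves the theorem.
\end{proof}

\begin{remk}
By \eqref{ansatz}, the invariant torus $e(\TT)$ lies within distance $C|\eps|$ of $\T_0$. The persisting torus $\T_\eps$ contains every invariant set in a fixed neighbourhood of $\T_0$ \cite{HPS}. For a given system and small $\eps$, invariance of domain therefore shows that $e(\TT)=\T_\eps$, whatever the value of $\gamma$.
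\end{remk}

\begin{remk}
Integral curves of $\bff$ and $\bff^{\le N}$ with the same initial value differ by at most $\|\bff-\bff^{\le N}\|_0\,|t|\exp(C|\eps|^q|t|)$. The truncated model thus tracks true solutions with exponentially small error for times up to $c\gamma|\eps|^{-2q}$.
\end{remk}

\noindent We finish this section by removing all nonresonant terms. Write $\omega=\Omega\nu$, with $\Omega$ an integer $m\times d$ matrix and $\nu\in\R^d$. One can always take $\Omega=\mathrm{Id}$. If the $\omega_j$ take only $d$ distinct values, one can let $\nu$ list these values. Define
$$\Psi(K)=\max\big(\{1\}\cup\{|\langle l,\nu\rangle|^{-1}:\ l\in\Z^d,\ |l|\le K,\ \langle l,\nu\rangle\ne0\}\big),$$
and let $K(\eps)$ be the largest integer $K$ with $K\Psi(K)\le|\eps|^{-q}$. We measure the distance of a vector field from normal form by
$$\Delta(\bff)=\sup_{\phi\in\TT,\ \tau\in\R}|\bff(\phi+\omega\tau)-\bff(\phi)| ,$$
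which vanishes exactly when $\bff$ is in normal form.

\begin{cor}\label{normalform}
There are $c,C>0$, depending only on $\sigma,C_0,q,d$ and the operator norm $\|\Omega\|$ for the maximum norms, such that the following holds when $K(\eps)\ge C$. Let $(e,\bff)$ be the exact solution of Theorem \ref{main} for $\gamma=1/\Psi(K(\eps))$, and let $\bff^{\rm res}$ be the resonant part of $\bff^{\le N}$. Then
$$\tfrac12\Delta(\bff)\le\|\bff-\bff^{\rm res}\|_0\le C|\eps|^qe^{-cK(\eps)} .$$
\end{cor}
\begin{proof}
The first inequality holds because $\Delta(\bff^{\rm res})=0$. Put $K=K(\eps)$. Since $\gamma/|\eps|^q\ge K$, Theorem \ref{main} applies and gives $\|\bff-\bff^{\le N}\|_0\le C|\eps|^qe^{-cK}$.

Let $u=\bff^{\le N}-\omega$ and fix $\phi\in\TT$. The periodic function $\theta\mapsto u(\phi+\Omega\theta)$ is holomorphic and bounded by $C|\eps|^q$ for $|\mathrm{Im}\,\theta|<s/\|\Omega\|$. Its Fourier coefficients therefore satisfy $|u_l(\phi)|\le C|\eps|^qe^{-s|l|/\|\Omega\|}$. Here $u_l$ is the sum of the modes of $u$ with $\Omega^Tk=l$, and these have $\langle k,\omega\rangle=\langle l,\nu\rangle$. As $u$ is in $\gamma$-normal form, a nonresonant $u_l$ vanishes unless $|l|>K$. Summing over $|l|>K$ proves the corollary.
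\end{proof}

\noindent If $\Psi(K)\le CK^\tau$, the remainder is $O(\exp(-c|\eps|^{-q/(1+\tau)}))$. Identical oscillators have $d=1$ and $\tau=0$. In that case the choice $\gamma=\min(1,|\nu|)$ already puts every $\bff_j$ in normal form.

\section{Uniformity and optimality for oscillator systems}\label{sec:osc}

We return to the network \eqref{network}, with real analytic right hand side. We take $e_0$ to be the product of the periodic orbits, parametrised by their phases, and $\Lambda$ to be the Moore-Penrose inverse of $e_0'$. On $\C^M$ we use the norm $\max_j|x_j|$.

\begin{lem}\label{uniform}
Suppose that each uncoupled oscillator has bounds $(\sigma,C_0)$, and that each $G_j$ is holomorphic and bounded by $C_0$ on the set in Definition \ref{bounds}{\it b)}. Then the network has bounds $(\sigma,2C_0)$, whatever the value of $m$.
\end{lem}
\begin{proof}
The operators $e_0'$, $\Lambda$, $D_\theta$ and $D_\theta^{-1}$ are block diagonal, so their norms are the maxima of the norms of their blocks. The remaining conditions also hold block by block.
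\end{proof}

\noindent The lemma covers, for instance, couplings $G_j=\sum_la_{jl}H(x_j,x_l)$ with $\sum_l|a_{jl}|$ bounded, on any graph. The frequencies may all be different.

We show next that the case $q=1$ of Theorem \ref{main} and Corollary \ref{normalform} cannot be improved. In the rest of this section, constants may depend on the system. For $x$ near $\T_0$, let $\vartheta(x)\in\TT$ be the phase of the point of $\T_0$ nearest to $x$ in the Euclidean norm. This analytic map is characterised by $\Lambda(\vartheta)(x-e_0(\vartheta))=0$.

\begin{thr}\label{diverge}
For any $m\ge2$ analytic oscillators with hyperbolic periodic orbits, there are real analytic vector fields $\mathbf H_1,\mathbf H_2$ near $\T_0$ with the following property. For every real analytic $\bF_1$ and almost every $(a,b)\in\R^2$, every smooth solution of the iterative equations for $\bF_0+\eps(\bF_1+a\mathbf H_1+b\mathbf H_2)$ satisfies
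$$\limsup_{j\to\infty}\ j^{-1}\|e_j\|_{C^1}^{1/j}>0 .$$
\end{thr}
\begin{proof}
A superscript $(1)$ will denote the block of the first oscillator. Let $\Phi(t)$ be the principal fundamental matrix of this oscillator, and $T=2\pi/\omega_1$. Choose a left eigenvector $\xi_0$ of $\Phi(T)$ with eigenvalue $e^{\lambda T}$, where $\mathrm{Re}\,\lambda\neq0$. The formula $\xi(\omega_1t)=e^{\lambda t}\xi_0\Phi(t)^{-1}$ defines a nowhere vanishing, analytic, $2\pi$-periodic complex row vector $\xi(\phi_1)$. It annihilates the tangent to the orbit and satisfies
\begin{equation}\label{adjoint}
\partial_\omega\xi+\xi A^{(1)}=\lambda\xi .
\end{equation}
Choose integer vectors $k^j=(n_j,j,0,\dots,0)$ with $|\langle k^j,\omega\rangle|\le\omega_1$. Then $|k^j|\le Cj$.

\emph{Step 1: an invariant of the expansion.} Let $\hat e$ be the unique formal solution with $\Lambda\hat e_j=0$ for all $j\ge1$, or equivalently with $\vartheta\circ\hat e=\mathrm{id}$. By the recursion, $\hat e_j$ is a homogeneous polynomial of degree $j$ in the coupling. Put $y(x)=\xi(\vartheta_1(x))\,(x-e_0(\vartheta(x)))^{(1)}$ and
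$$I_k(e)=\frac1{(2\pi)^m}\int_\TT(y\circ e)\,\exp\big(-i\langle k,\vartheta\circ e\rangle\big)\det(\vartheta\circ e)'\,d\phi .$$
This is the integral of the pullback of an $m$-form, so it is unchanged by reparametrisations close to the identity. Applying this to truncations, we see that the same holds for formal series.

If $e$ is any formal solution, then $e\circ(\vartheta\circ e)^{-1}$ is a formal solution as well, and it equals $\hat e$ by uniqueness. Hence $I_k(e)=I_k(\hat e)$, which is the $k$-th Fourier coefficient of $\xi\,(\hat e-e_0)^{(1)}$. Let $J_j(a,b)$ be the coefficient of $\eps^j$ in $I_{k^j}(\hat e)$. It is a polynomial of degree at most $j$.

Suppose that some solution has $j^{-1}\|e_j\|_{C^1}^{1/j}\to0$. For any $\eta>0$ we then have $\|e_j\|_{C^1}\le C_\eta(\eta j)^j$ for all $j\ge1$. For complex $|\eps|\le1/(2\eta N)$ it follows that
$$\|e^{\le N}-e_0\|_{C^1}\le C_\eta\sum_{j=1}^N\Big(\frac j{2N}\Big)^j\le\frac{2C_\eta}N .$$
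For large $N$, the function $I_{k^N}(e^{\le N})$ is thus holomorphic on this disc and bounded by $C^N$, with $C$ independent of $\eta$. Cauchy's estimate gives $|J_N(a,b)|\le(2C\eta N)^N$. We conclude that
\begin{equation}\label{small}
j^{-1}|J_j(a,b)|^{1/j}\to0 .
\end{equation}

\emph{Step 2: a large coefficient.} Take
$$\mathbf H_1(x)=(0,F_2(x_2)/\omega_2,0,\dots,0),\qquad \mathbf H_2(x)=(H(\vartheta(x)),0,\dots,0),$$
where $H$ is either the real or the imaginary part of the analytic function
$$\frac{\xi^*}{\xi\xi^*}\sum_{j\ge1}e^{-j}e^{i\langle k^j,\phi\rangle},$$
and $\xi^*$ is the conjugate transpose of $\xi$ on the real torus. For one of these two choices, the $k^j$-th Fourier coefficient $\beta_j$ of $\xi H$ satisfies $|\beta_j|\ge e^{-j}/2$ for infinitely many $j$. We fix this choice.

By homogeneity, the coefficient of $a^{j-1}b$ in $J_j$ does not depend on $\bF_1$, so we may compute it for $\bF_1=0$. If also $b=0$, then $\hat e=e_0$ and the reduced vector field is $\omega+(0,\eps a,0,\dots,0)$. Differentiate \eqref{conj} with respect to $b$ at $b=0$, and apply $\xi$ to the first block. By \eqref{adjoint}, the function $u=\xi\,\partial_b\hat e^{(1)}$ satisfies
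$$(\partial_\omega+\eps a\,\partial_{\phi_2}-\lambda)u=\eps\,\xi H .$$
Taking the $k^j$-th Fourier coefficient and expanding in $\eps$, we find that the coefficient of $a^{j-1}b$ in $J_j$ is
$$\beta_j\,(-ij)^{j-1}\big(i\langle k^j,\omega\rangle-\lambda\big)^{-j}.$$
Its modulus is at least $(cj)^j$ for infinitely many $j$.

\emph{Step 3: almost all parameters.} Suppose that \eqref{small} holds on a set of positive measure. By Egorov's theorem, it holds uniformly on a subset $Z$ of positive measure of some square $V=[-R,R]^2$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
$$\sup_V|J|\le(8|V|/|Z|)^j\sup_Z|J|$$
for every polynomial $J$ of degree at most $j$ in two variables. By Bernstein's growth estimate in each variable, the coefficients of $J$ are at most $C^j\sup_V|J|$. This contradicts Step 2. So \eqref{small} fails almost everywhere, and Step 1 completes the proof.
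\end{proof}

\noindent In the next theorem we take $q=1$ and $\Omega=\mathrm{Id}$, and we allow the coupling to depend analytically on $\eps$. The lower bound applies to all choices of phases with a common Lipschitz bound, whether or not they come from an expansion.

\begin{thr}\label{optimal}
For any $m\ge2$ analytic oscillators with hyperbolic periodic orbits, there are an analytic perturbation $\bF$ of $\bF_0$ that leaves $\T_0$ invariant, and a sequence of positive $\eps_n\to0$, with the following property. Let $(e_0\circ h,\bff)$ be an exact solution for $\eps=\eps_n$, where $h-\mathrm{id}$ is periodic with Lipschitz constant at most $L$. Then
$$\Delta(\bff)\ge c_L\,\eps_n\,e^{-2K(\eps_n)},$$
where $c_L>0$ does not depend on $n$.
\end{thr}
\begin{proof}
There are $k^n\in\Z^m$ with $|k^n|\to\infty$ and $0<-\langle k^n,\omega\rangle\le C/\Psi(|k^n|)$. If $\Psi$ is unbounded, take vectors that realise its successive increases. If $\Psi$ is bounded, the group of all $\langle k,\omega\rangle$ is cyclic. Since $m\ge2$, there is then a nonzero resonant vector, and we add its multiples to a fixed nonresonant one.

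After passing to a subsequence, $k^n/|k^n|$ converges, and we can choose $v\in\R^m$ with $\langle k^n,v\rangle\ge C|k^n|$ for the same constant $C$. Put $\eps_n=-\langle k^n,\omega\rangle/\langle k^n,v\rangle$ and $\varpi_n=\omega+\eps_nv$. Then
$$\langle k^n,\varpi_n\rangle=0\quad\text{and}\quad 0<\eps_n\le\frac1{|k^n|\Psi(|k^n|)},\quad\text{so that}\quad K(\eps_n)\ge|k^n| .$$
Let $\alpha_n=e^{-|k^n|}$. By thinning out the sequence, we arrange that $\sum_{l>n}\alpha_l\le\alpha_n/4$, that $|\varpi_n|\ge|\omega|/2$, that $\eps_n\sum_l\alpha_l\le\frac12$, and that
$$\zeta_n(\phi)=\sum_{l<n}\alpha_l\frac{\sin\langle k^l,\phi\rangle}{\langle k^l,\varpi_n\rangle}\quad\text{satisfies}\quad\eps_n\|\zeta_n\|_{C^1}\le1 .$$
The last condition can be met because $\langle k^l,\varpi_n\rangle\to\langle k^l,\omega\rangle\ne0$ as $n\to\infty$. Define
$$\alpha(\phi)=\sum_l\alpha_l\cos\langle k^l,\phi\rangle,\qquad X_\eps=\frac{\omega+\eps v}{1+\eps\alpha},\qquad \bF=\bF_0+\big(e_0'\cdot(X_\eps-\omega)\big)\circ\vartheta .$$
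Then $\bF$ is analytic, and $e_0$ sends integral curves of $X_\eps$ to integral curves of $\bF$.

Fix $n$, and write $\eps=\eps_n$, $k=k^n$ and $\delta=\Delta(\bff)$. Constants may now depend on $L$. We work with lifts to $\R^m$. Since $\langle k,\omega\rangle\ne0$, the function $\tau\mapsto\langle k,h(\phi+\omega\tau)\rangle$ takes all real values. So there are an integral curve $\phi(t)$ of $\bff$ and a number $\tau$ such that
$$x(t)=h(\phi(t))\quad\text{and}\quad z(t)=h(\phi(t)+\omega\tau)$$
satisfy $\cos\langle k,x(0)\rangle=1$ and $\cos\langle k,z(0)\rangle=-1$. The derivative of $h$ in the direction $\bff$ is $X_\eps\circ h$ at every point. Hence $\dot x=X_\eps(x)$, and $|\dot z-X_\eps(z)|\le(1+L)\delta$ almost everywhere. Because $\langle k,X_\eps\rangle=0$, it follows that
$$\cos\langle k,x(t)\rangle=1\quad\text{and}\quad\cos\langle k,z(t)\rangle\le-\tfrac12\qquad\text{for }0\le t<t_*:=\frac1{(1+L)|k|\delta},$$
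with $t_*=\infty$ if $\delta=0$.

Choose a linear functional $\ell$ of norm at most $C$ with $\ell(\varpi_n)=1$, and put $\Theta=\ell+\eps\zeta_n$. Then $|\Theta'|\le C$ and
$$\Theta'\cdot X_\eps=1-\frac{\eps}{1+\eps\alpha}\sum_{l\ge n}\alpha_l\cos\langle k^l,\cdot\,\rangle .$$
For $0\le t<t_*$, this is at most $1$ at $x(t)$ and at least $1+\eps\alpha_n/6$ at $z(t)$. Thus $\Theta(z)-\Theta(x)$ increases at a rate of at least $\eps\alpha_n/6-C\delta$. On the other hand, it stays within distance $C$ of the constant $\ell(\omega\tau)$, because $h-\mathrm{id}$ and $\eps\zeta_n$ have bounded oscillation. We conclude that $\delta>0$ and $(\eps\alpha_n/6-C\delta)t_*\le C$. This gives
$$\delta\ge c\,\eps\alpha_n/|k|\ge c\,\eps e^{-2|k|}\ge c\,\eps e^{-2K(\eps)}.\qedhere$$
\end{proof}

\begin{remk}
The proof uses only that $\T_0$ is an analytic torus with $m\ge2$ and $\omega\ne0$, so every nonzero frequency vector is covered. We note that Theorem \ref{diverge} does not decide divergence for one specified coupling, such as the linear coupling considered next.
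\end{remk}

\section{Application to remote synchronisation}\label{sec:app}

Consider a hub $z_0\in\C$ and $n$ identical leaves $z_1,\dots,z_n\in\C$, governed by the Stuart-Landau equations
\begin{equation}\label{star}
\dot z_0=(a_0+b_0|z_0|^2)z_0+\eps\sum_{j=1}^nw_jz_j,\qquad \dot z_j=(a_1+b_1|z_j|^2)z_j+\eps z_0 .
\end{equation}
The parameters $a_i,b_i\in\C$ satisfy $\mathrm{Re}\,a_i\,\mathrm{Re}\,b_i<0$, and $\sum|w_j|\le1$. Each uncoupled oscillator then has a hyperbolic circular orbit, provided that its frequency $\mathrm{Im}\,a_i-\mathrm{Im}\,b_i\,\mathrm{Re}\,a_i/\mathrm{Re}\,b_i$ is nonzero. We assume that the hub frequency $\omega_0$ and the leaf frequency $\omega_1$ are nonzero and distinct.

The chain studied in \cite[Section 6]{GNR} is the case $n=2$, $w=(1,0)$. There the phase difference of the leaves is shown to satisfy a closed equation up to an error $O(\eps^3)$.

\begin{cor}
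There are $c,C>0$, depending only on $a_0,a_1,b_0,b_1$, such that for $0<|\eps|\le c$ the system \eqref{star} has an invariant torus with Lipschitz coordinates $(\phi_0,\dots,\phi_n)$ in which
$$\dot\phi=\omega+\eps^2\,\mathbf v_\eps(\phi_2-\phi_1,\dots,\phi_n-\phi_1)+\mathbf r_\eps(\phi).$$
Here $\mathbf v_\eps$ is analytic, $\|\mathbf v_\eps\|_0\le C$, and $\|\mathbf r_\eps\|_\Lip\le C\eps^2\exp(-c/\eps^2)$.
\end{cor}
\begin{proof}
By Lemma \ref{uniform}, the system has bounds independent of $n$ and $w$. Take $\gamma=\min(1,|\omega_0-\omega_1|)$, and first apply Theorem \ref{main} with $q=1$.

Equations \eqref{star} are equivariant under simultaneous rotation of all $z_j$. This rotation corresponds to a common shift of all phases, and the map \eqref{step} commutes with it. Hence the $e_j$ are equivariant, and the $\bff_j$ contain only modes with $k_0+\dots+k_n=0$. For these modes $\langle k,\omega\rangle=k_0(\omega_0-\omega_1)$. The $\gamma$-normal form therefore retains only modes with $k_0=0$, and these depend only on the phase differences of the leaves.

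We have $\bff_1=P\Lambda\mathcal R(\bF_1\circ e_0)$. The operators $\Lambda$ and $\mathcal R$ are block diagonal, and the $j$-th block changes only the $j$-th entry of a Fourier index. The leaf components of $\bff_1$ thus contain only modes with $k_0=\pm1$. In the hub component, exactly one leaf index is nonzero and equals $\pm1$, so again $k_0=\mp1$. It follows that $\bff_1=0$.

Since $\|e_1\|_s\le C$, the phase interaction has order at least $2$, with new bounds that are still independent of $n$ and $w$. We apply Theorem \ref{main} again, with $q=2$ and the equivariant map $e_*=e_0+\eps e_1$. The symmetry argument above is unchanged. The corollary follows with $\eps^2\mathbf v_\eps=\bff^{\le N}-\omega$ and $\mathbf r_\eps=\bff-\bff^{\le N}$.
\end{proof}

\noindent The phase differences of the leaves, which decide whether remote synchronisation occurs, thus obey a closed system up to an error $\exp(-c/\eps^2)$, however many leaves there are.

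\end{document}
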